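\documentclass[11pt]{article}
\usepackage{geometry,amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{definition}[proposition]{Definition}
\numberwithin{equation}{section}
\newcommand{\bpf}{\noindent{\sc Proof} : }
\newcommand{\epf}{\hfill$\diamondsuit$\vspace{.4cm}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}

\title{A population under competition\\ whose exploration equation has no strong solution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The genealogical forest of a Feller branching diffusion with nonlinear drift $f$ is explored by a reflected Brownian motion whose drift is $f'/2$, evaluated at the local time at the current level. When $f'$ is bounded above, the population sizes, for all ancestral masses at once, are functions of their driving noise. We show that the exploration process need not be a function of its driving Brownian motion. We construct a nonincreasing $f$, smooth on $(0,\infty)$, H\"older continuous of every order less than one and with $f'\in L^p_{loc}$ for all $p<2$, for which the exploration equation has weak solutions but no strong solution. The proof shows that the distance between two solutions is amplified through infinitely many scales.
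\end{abstract}
{\small {\bf Subject classification:} 60H10, 60J55, 60J80.}\\
{\small {\bf Keywords and phrases:} local time drift, branching with competition, Ray--Knight theorem, strong solution, pathwise uniqueness.}

\section{Introduction}
We are concerned with the SDE
\begin{equation}\label{eqH}
H_t=B_t+\frac12L_t(0)+\frac12\int_0^tf'(L_s(H_s))\,ds,\qquad t\ge0,
\end{equation}
in which $B$ is a standard Brownian motion, $H$ is nonnegative, and $L_t(x)$ is the local time of $H$ at level $x$. The function $f:\R_+\to\R$ is absolutely continuous and vanishes at $0$.

Equation \eqref{eqH} describes the exploration of the genealogical forest of a population whose size at time $x$, for the ancestral mass $\mu$, solves
\begin{equation}\label{eqZ}
Z^\mu_x=\mu+\int_0^xf(Z^\mu_y)\,dy+2\int_0^x\int_0^{Z^\mu_y}W(dy,dz),
\end{equation}
$W$ being a white noise on $\R_+^2$. A nonlinear $f$ models interaction between the individuals. The two equations are tied together by a Ray--Knight identity: with $S_\mu=\inf\{t:L_t(0)>\mu\}$,
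\begin{equation}\label{RK}
\{L_{S_\mu}(x),\ \mu,x\ge0\}\quad\text{has the law of}\quad\{Z^\mu_x,\ \mu,x\ge0\}.
\end{equation}

Earlier work has provided

(i) weak solutions and Ray--Knight theorems for Brownian motion with a local time drift on the line, by Norris, Rogers and Williams \cite{NRW} and by Raimond and Schapira \cite{RS};

(ii) a unique weak solution of \eqref{eqH}, together with \eqref{RK}, for the logistic drift (\cite{LPW}, \cite{PW1}) and for $f\in C^1$ with $f'$ bounded above and $Z$ dying out (\cite{BP}), and an extension to branching with jumps (\cite{LiPW});

(iii) a pathwise unique strong solution of \eqref{eqZ} as soon as $f'$ is bounded above (\cite{DL}), and, for $\frac12$--H\"older $f$, the description by Pardoux and Wakolbinger \cite{PW} of $\mu\mapsto Z^\mu$ as a path--valued Markov process.

There is an asymmetry in these results. The population sizes are built from their noise, whereas \eqref{eqH} is solved by Girsanov's theorem, which yields $B$ as a function of $H$. This leaves undecided whether $B$ determines the forest. For a drift which depends only on the position, there is no such difficulty in dimension one: every bounded or integrable drift gives a strong solution (\cite{Zv}, \cite{LG}).

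We prove that this fails for local time drifts. Given any $\theta>0$, we construct $f$ such that
\begin{align}
&f(0)=0,\quad f\text{ has compact support},\quad f'\le\theta\,;\label{f1}\\
&f\in C^\infty(0,\infty),\quad f\text{ is $\alpha$--H\"older on $\R_+$ for every }\alpha<1\,;\label{f2}\\
&f'\in L^p(\R_+)\quad\text{for every }1\le p<2,\label{f3}
\end{align}
and such that {\em equation \eqref{eqH} has a solution satisfying \eqref{RK}, but no solution of \eqref{eqH} is strong}. In fact the conditional law of $H$ given $B$ has no atoms, on any initial time interval. The same is true for the nonincreasing function $f(z)-\theta z$. These statements are Theorem \ref{main} and Corollary \ref{cor} below.

This $f$ satisfies all the standing assumptions of \cite{PW}, and all those of \cite{BP} except that $f'$ is not continuous at the single point $0$. On the $L^p$ scale, \eqref{f3} is as close as one can get to the condition $f'\in L^2$, under which Girsanov's theorem applies. We make no claim about that case. Uniqueness in law for our $f$ is neither proved nor needed, since the theorem concerns every solution.

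The first equation with a path--dependent drift and no strong solution is Tsirelson's \cite{Ts}. Its drift reads the path along a prescribed sequence of times. Equation \eqref{eqH} is time--homogeneous, and only a function of one variable is at our disposal. The closest work we know of is that of Hess-Childs and Rowan \cite{HR}, on planar equations with a random, time--dependent drift. We share their strategy of passing a separation from each scale to the next by means of Gaussian fluctuations. Here, however, the drift is deterministic, and the fluctuations have to be extracted from the local times of the two solutions, which in turn depend on the separation. For this we use correctors, in the spirit of \cite{Zv} and \cite{PSV}.

The mechanism is the following. The accumulated drift is $\frac12\int f(L_t(x))dx$. Suppose that, on some band of values of the local time, $f'$ oscillates with wavelength $\eps$ and root mean square $G$. If the difference between two solutions has fluctuated by $\eps^2$, then their local times differ by about $\eps$, and the two functions $x\mapsto f(L_t(x))$ are decorrelated. Each has size $G\eps$ and correlation length $\eps^2$, so their integrals differ by about $G\eps^2$. For large $G$, this is enough to repeat the argument in a higher band, with a longer wavelength.

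Section \ref{s2} defines $f$, constructs a solution, and bounds oscillatory integrals of the local time of any solution.

In Section \ref{s3} we couple two solutions whose driving noises are almost equal, and compute the correlation of their local times at neighbouring levels.

In Section \ref{s4} we show that the difference of the two drifts is approximately a martingale in the level variable. This gives the step from one scale to the next, and then the main result.

\section{Basic results}\label{s2}
Let $\chi(z)=\exp(-z^2/(1-z^2))\one_{\{|z|<1\}}$, and for $k\in\mathbb N$ put
\[
m_k=e^{-k^2},\quad \ell_k=m_k^4,\quad w_k=m_k^{5/2}e^{-2k},\quad G_k=e^{9k^3},\quad M_k=\lceil e^{k^{7/2}}\rceil,\quad \eps_k=e^{-k^4}.
\]
All estimates below are meant for large $k$. We usually drop the index $k$, and we write $\ell'=\ell_{k+1}$. The letter $C$ denotes constants which do not depend on $k$, and
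\[
U\lesssim V\quad\text{means}\quad U\le M^CV .
\]
Thus any fixed power of $k$, $1/m$ or $G$ is $\lesssim1$, while $M^C\eps^a\to0$ for every $a>0$. An event holds {\em with overwhelming probability} (w.o.p.) if its complement has probability $O(\eps^q)$ for every $q$.

For $0<|n|<M$ let $\omega_n=n/(M\eps)$ and $a_n=iGM^{-1/2}(1-|n|/M)/\omega_n$. We define
\begin{equation}\label{deff}
g_k(z)=\sum_{0<|n|<M}a_ne^{i\omega_nz},\quad \chi_k(z)=\chi\Big(\frac{z-m}{w}\Big),\quad f_k=\chi_kg_k,\quad f=\sum_{k\ge k_0}f_k .
\end{equation}
\begin{lemma}\label{lef}
If $k_0$ is large enough, then $f$ is absolutely continuous and satisfies \eqref{f1}--\eqref{f3}. Moreover $|f|\le\frac12$, $|f(z)-f(z')|\le|z-z'|^{1/2}$, and $|f'|\le M_k$ on $[m_k/10,\infty)$ for $k\ge k_0$.
\end{lemma}
\bpf
The $f_k$ are real and smooth, and their supports are disjoint. We have $|g_k|\le M\eps$ and
$g_k'(z)=GM^{-1/2}\big(1-F_M(z/(M\eps))\big)$, where the Fej\'er kernel $F_M$ takes values in $[0,M]$ and has mean $1$. Hence $|f'_k|\le M$ and, for $1\le p<2$,
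\[
f_k'\le GM^{-1/2}+CM\eps/w,\qquad \|f_k'\|_p\le CGM^{1/2-1/p}+CM\eps/w .
\]
The $\alpha$--H\"older constant of $f_k$ is at most $2M\eps^{1-\alpha}$. These three bounds are summable in $k$.
\epf

We fix such a $k_0$. Since the Fourier transform of $\chi$ decays rapidly,
\begin{equation}\label{fourier}
\chi_k(z)=\int e^{i\lambda z}\nu(d\lambda)+O(\eps^{10}),
\end{equation}
where the complex measure $\nu$ has total variation at most $C$ and is carried by $\{|\lambda|\le\eps^{-1/2}\}$. So, up to $O(\eps^{10})$, the function $f_k$ is a superposition with total weight $\lesssim\eps$ of exponentials $e^{i\xi z}$, $\xi=\omega_n+\lambda$. From now on the letter $\xi$ is reserved for real numbers with $(2M\eps)^{-1}\le|\xi|\le2/\eps$.

\begin{definition}
A solution of \eqref{eqH} consists of a Brownian motion $B$ and a nonnegative continuous semimartingale $H$ in a common filtration, such that \eqref{eqH} holds with $L$ the local time of $H$, taken right--continuous in the level. It is strong if $H$ is adapted to the completed filtration of $B$.
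\end{definition}
For the properties of local times which we use, see \cite{RY}, Chapters VI and XI. By the occupation formula,
\[
A_t:=\frac12\int_0^tf'(L_s(H_s))\,ds=\frac12\int_0^\infty f(L_t(x))\,dx ,
\]
and the first integral converges absolutely because $f'\in L^1$. Hence $L$ is jointly continuous on $\R_+^2$. Tanaka's formula reads
\begin{equation}\label{tanaka}
L_t(x)=2(H_t-x)^+-2\int_0^t\one_{\{H_s>x\}}dB_s-\int_x^\infty f(L_t(y))\,dy .
\end{equation}
Let $\beta_t=B_t-\min_{s\le t}B_s$, which is the solution for $f=0$. Since $H$ is the Skorokhod reflection of $B+A$,
\begin{equation}\label{skor}
\sup_{[0,t]}|H-\beta|\le2\sup_{[0,t]}|A| .
\end{equation}

\begin{lemma}\label{lereg}
For any solution, and also for $\beta$, w.o.p.\ $H$ and $L$ are bounded by $k^7$ and $\frac13$--H\"older with constant $k^7$, on $[0,1]$ and on $[0,1]\times\R_+$ respectively.
\end{lemma}
\bpf
From $|A_t|\le\frac14\sup_{[0,t]}H$ and \eqref{skor} we get $\sup_{[0,t]}H\le2\sup_{[0,t]}\beta$. Then \eqref{tanaka} gives $\|L_1(x)\|_p\le C\sqrt p$ for $p\ge1$. For $s\le t\le1$, the Cauchy--Schwarz inequality gives
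$\int|f(L_t)-f(L_s)|dx\le((t-s)\sup_{[0,1]}H)^{1/2}$. The martingale $\int\one_{\{x<H\le y\}}dB$ has bracket $\int_x^yL_t(z)dz$. So \eqref{tanaka} and the Burkholder--Davis--Gundy inequality yield, for $|x-y|\le1$ and $p\ge2$,
\begin{equation}\label{mom}
\|H_t-H_s\|_p+\|L_t(x)-L_s(y)\|_p\le Cp\,(|t-s|+|x-y|)^{1/2}.
\end{equation}
By Kolmogorov's criterion, the $\frac13$--H\"older norm on each unit square has $L^p$ norm at most $Cp$ for large $p$. Markov's inequality with $p=k^5$ concludes the proof.
\epf

\begin{proposition}\label{exist}
Equation \eqref{eqH} has a solution for which \eqref{RK} holds.
\end{proposition}
\bpf
For the smooth, compactly supported function $f^N=\sum_{k_0\le k\le N}f_k$, this is the Ray--Knight theorem of \cite{BP}. Call the solution $(H^N,B^N)$. The bound \eqref{mom} holds uniformly in $N$ on each bounded time interval, so $(H^N,B^N,L^N)$ converges in law along a subsequence. In the limit, $B$ is a Brownian motion in the filtration of $(H,B)$, $L$ is the occupation density of $H$, and $H_t=B_t+\frac12L_t(0)+\frac12\int f(L_t(x))dx$. This is a solution.

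We have $\frac12L_t(0)\ge-B_t-\frac12\sup_{[0,t]}\beta$. The right hand side is a.s.\ unbounded above, by ergodicity of Brownian scaling, so $S_\mu<\infty$. For all but countably many $\mu$, $S$ is a.s.\ continuous at $\mu$, and for such $\mu$ the profiles $L^N_{S^N_\mu}$ converge jointly in law to $L_{S_\mu}$. On the other hand, the Yamada--Watanabe argument and $f'\le\theta$ give $\E|Z^{N,\mu}_x-Z^\mu_x|\le xe^{\theta x}\|f-f^N\|_\infty$. This proves \eqref{RK} for those $\mu$, and by right continuity for all $\mu$.
\epf

In the rest of the paper, solutions are only used on the time interval $[0,1]$, and we freeze them afterwards.

\begin{lemma}\label{leosc}
For any solution, w.o.p.\ the following holds. For all $t\le1$, all $\xi$, and all intervals $I$ on which $L_t\ge m/2$,
\[
\Big|\int_Ie^{i\xi L_t(x)}dx\Big|\le M^7\eps\,|I|^{1/2}.
\]
\end{lemma}
\bpf
(a) Let $\Omega_0$ be the event of Lemma \ref{lereg}. Fix $\xi$, $x>0$, $v\ge m/3$, and an interval $I\subset\R_+$ of length at most $\ell$ which has $x$ as an endpoint. Let $\tau'$ and $\tau$ be the times at which $L_\cdot(x)$ first exceeds $m/5$ and $v$. We claim that
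\begin{equation}\label{fixed}
\P\Big(\Omega_0,\ \tau\le1,\ \Big|\int_Ie^{i\xi L_\tau(y)}dy\Big|>M^6\eps|I|^{1/2}\Big)\le e^{-M^3}.
\end{equation}
On $\Omega_0\cap\{\tau\le1\}$, both $L_{\tau'}$ and $L_\tau-L_{\tau'}$ are at least $m/10$ on $I$, because $k^7\ell^{1/3}=o(m)$.

Let $\tilde\P$ be the Girsanov transform of $\P$ which removes the drift of $H$ at those times $t\le1$ when $L_t(H_t)\ge m/10$. The removed drift is bounded by $M$, so $\P(\cdot)\le e^{M^2}\tilde\P(\cdot)^{1/2}$. Work under $\tilde\P$, conditionally on $\F_{\tau'}$, on the event $\{\min_IL_{\tau'}\ge m/10\}$. After $\tau'$, $H$ has no drift in $I$. Deleting the time spent outside $I$, we obtain a Brownian motion reflected at both ends of $I$, which we prolong independently when $H$ is frozen. By the classical Ray--Knight theorem, the value $V_y$ of $L_\tau-L_{\tau'}$ at the point of $I$ at distance $y$ from $x$ is a squared Bessel process of dimension $0$. For this process,
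\[
\big|\tilde\E[e^{i\xi V_{y'+y}}\mid V_{y'}]\big|=\exp\Big(-\frac{2\xi^2yV_{y'}}{1+4\xi^2y^2}\Big).
\]
With $d=M^8\eps^2$, this is at most $e^{-M^5}$ if $d\le y\le2d$ and $V_{y'}\ge m/10$.

Let $\Xi_j$ be the contribution of the distances $y\in[jd,(j+1)d]$ to the integral in \eqref{fixed}. The conditional mean of $\Xi_j$ given $V|_{[0,(j-1)d]}$ has modulus at most $de^{-M^5}$ when $V_{(j-1)d}\ge m/10$. After centering, the $\Xi_j$ with $j\ge1$ even, and those with $j$ odd, are martingale differences bounded by $2d$. The first piece and the incomplete last one contribute at most $2\sqrt{d|I|}$. Since $M^6\eps|I|^{1/2}=M^2\sqrt{d|I|}$, Azuma's inequality bounds the $\tilde\P$--probability of the event in \eqref{fixed} by $Ce^{-M^4/C}$. This proves \eqref{fixed}.

(b) Fix $\xi$ and $\rho\le\ell$, and let $I(x)$ stand for $[x,x+\rho]$ or for $[(x-\rho)^+,x]$. Call $t\le1$ bad if $L_t(H_t)\ge m/3$ and $|\int_{I(H_t)}e^{i\xi L_t}|>M^6\eps|I(H_t)|^{1/2}$. By the occupation formula, the expected measure on $\Omega_0$ of the set of bad times is the integral of the left hand side of \eqref{fixed} over $x,v\le k^7$. So w.o.p.\ this measure is less than $\eps^{30}$, simultaneously for all $(\xi,\rho)$ in a net of mesh $\eps^{10}$. On $\Omega_0$ we may move $t$ by $\eps^{30}$ and $(\xi,\rho)$ by $\eps^{10}$ at a cost of at most $\eps^5$. We obtain
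\[
\Big|\int_Ie^{i\xi L_t(x)}dx\Big|\le2M^6\eps|I|^{1/2}
\]
whenever $|I|\le\ell$, $H_t$ is an endpoint of $I$, and $L_t(H_t)\ge m/2$. (For $|I|\le\eps^2$ the inequality is trivial.)

Finally, cut an interval as in the statement into $O(k^7/\ell)$ pieces of length at most $\ell$, none of which has $H_t$ in its interior. At the last time before $t$ when $H$ was in a given piece, it was at an endpoint, and the local time on the piece has not changed since. Summing over the pieces gives the lemma.
\epf

\section{Comparison of two solutions}\label{s3}
Fix an arbitrary solution $(H,B)$, and let $\mathsf P_b$ be the conditional law of $H$ given $B=b$. Let $\gamma=10^{-3}$, let $N$ be a large integer, and put
\[
h_t=\eps_N^{2-\gamma}\,(t\wedge\ell_N).
\]
Given $B$, let $X$ and $Y$ be independent, with laws $\mathsf P_B$ and $\mathsf P_{B+h}$. As in the proof of the Yamada--Watanabe theorem (\cite{RY}, Section IX.1), $B$ is a Brownian motion in the augmented filtration $(\F_t)$ of $(B,X,Y)$. The process $X$ solves \eqref{eqH}, and $Y$ solves it with $B+h$ in place of $B$. The law of $(Y,B+h)$ has a density with respect to that of $(X,B)$, and this density is bounded in $L^2$ uniformly in $N$. So Lemmas \ref{lereg} and \ref{leosc} apply to $Y$ as well.

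We write $L^X,L^Y,L^\beta$ for the local times, $A^X,A^Y$ for the drifts, and
\[
\delta=X-Y,\qquad\eta=\eps^{2-\gamma},\qquad\vartheta=1\wedge\inf\{t:\max_xL^\beta_t(x)\ge m_{k-1}/2\}.
\]
{\em We assume that $k\le N$, and all estimates are uniform in $N$.}

\begin{lemma}\label{lesmall}
W.o.p., for $H\in\{X,Y\}$, all $s,t\le\vartheta$, all intervals $I$ and all $x$,
\begin{align}
&\Big|\int_If(L^H_t(y))dy\Big|\lesssim\eps^2|I|^{1/2},&&|A^H_t-A^H_s|\lesssim\eps^2|t-s|^{1/6},\label{sm1}\\
&|H_t-\beta_t|\le\eta,&&|L^H_t(x)-L^\beta_t(x)|\le\eps^{2/5}.\label{sm2}
\end{align}
\end{lemma}
\bpf
Cut $I\cap[0,k^7]$ into pieces of length at most $\ell$. On each piece where $f_k(L_t^H)$ does not vanish identically, $L^H_t\ge m/2$. So \eqref{fourier} and Lemma \ref{leosc} give $|\int_If_k(L^H_t)|\lesssim\eps^2|I|^{1/2}$. W.o.p.\ the corresponding bounds hold for all the $f_j$, $j\ge k$, and they can be summed.

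Let $\vartheta'$ be the first time at which $\max L^H$ reaches $\frac34m_{k-1}$. Before $\vartheta'$ the $f_j$ with $j<k$ play no role, so the first bound in \eqref{sm1} holds up to $\vartheta'\wedge1$. The second one follows, because $L^H_t=L^H_s$ outside an interval of length $k^7|t-s|^{1/3}$. Then \eqref{skor}, with $A^Y+h$ in the case of $Y$, gives $|H-\beta|\le\eta$. Comparing the times spent by $H$ and $\beta$ in $[x,x+\rho]$ and in its $\eta$--neighbourhood, we get $|L^H_t(x)-L_t^\beta(x)|\lesssim\rho^{1/3}+\eta/\rho$, and we choose $\rho=\eta^{3/4}$. This last bound also shows that $\vartheta'>\vartheta$.
\epf

In particular, on this event each of $\beta,X,Y$ spends a time at most $|I|$ in any interval $I$ before $\vartheta$. We use this without further mention.

Let $x_-=\ell'/2$ and $x_+=\ell-\ell'$. A {\em dyadic interval} is one obtained from $[x_-,x_+]$ by repeated halving. Let $\rho_0\in[\frac12\eps^{2-5\gamma},\eps^{2-5\gamma})$ and $\rho_1\in[\frac12\eps^\gamma,\eps^\gamma)$ be lengths of dyadic intervals. The dyadic intervals of length $\rho_1$ are called {\em blocks}. For a block $J$, let $\mathcal N_J$ be the union of the squares $I\times I'$, where $I,I'\subset J$ are equal or adjacent dyadic intervals of length $\rho_0$.

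Let $H^1,H^2\in\{X,Y\}$, not necessarily distinct, have local times $L^1,L^2$. We put
\[
D^{12}_t(x,c)=\int_0^t|H^1_s-H^2_s-c|\,dL^\beta_s(x).
\]
\begin{proposition}\label{prcorr}
W.o.p., for all $t\le\vartheta$, all $\omega=\omega_n$ and all blocks $J$,
\begin{multline*}
\iint_{\mathcal N_J}\chi_k(L^1_t(x))\,\chi_k(L^2_t(y))\,e^{i\omega(L^1_t(x)-L^2_t(y))}\,dx\,dy\\
=\int_J\chi_k(L^\beta_t(x))^2\int_\R e^{-2\omega^2D^{12}_t(x,c)}\,dc\,dx+O(\eps^{2+\gamma}\rho_1).
\end{multline*}
\end{proposition}
\bpf
We stop all processes at $\vartheta$, or earlier if a bound of Lemma \ref{lereg} or \ref{lesmall} fails. Fix $|c|\le2\rho_0$. By \eqref{tanaka} and Lemma \ref{lesmall},
\begin{equation}\label{diffL}
L^1_t(x)-L^2_t(x-c)=\mathcal M_t(x)+O(\rho_0),\qquad
\mathcal M_t(x)=2\int_0^t\big(\one_{\{H^2_s+c>x\}}-\one_{\{H^1_s>x\}}\big)dB_s .
\end{equation}

(a) We first show that for $x,x'\in[x_-,x_+]$ with $|x-x'|\le\eps$,
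\begin{equation}\label{bracket}
\langle\mathcal M(x)\rangle_t=4D^{12}_t(x',c)+O(\eps^{2+1/25}).
\end{equation}
Put $r_s=H^1_s-H^2_s-c$, so that $|r_s|\le3\rho_0$. Then $\frac14\langle\mathcal M(x)\rangle_t$ is the time during which $H^1_s-x$ lies between $0$ and $r_s$. Cut $[0,t]$ into intervals of length $\Delta=\eps^{1/4}$. Only those during which $\beta$ comes within $2\eps$ of $x$ contribute to either side of \eqref{bracket}. During such an interval $X$ and $Y$ stay positive, so by \eqref{sm1} $r_s$ stays within $\eta\Delta^{1/6}$ of its initial value $r$. Let $\lambda$ be the increment of $L^\beta(x')$ over the interval. The increment of $L^1$ at any level within $2\eps$ of $x'$ is $\lambda+O(k^7\eps^{1/3})$. Hence $\frac14\langle\mathcal M(x)\rangle$ and $D^{12}(x',c)$ both increase by
\[
\big(|r|+O(\eta\Delta^{1/6})\big)\big(\lambda+O(k^7\eps^{1/3})\big).
\]
The $\lambda$'s add up to at most $1$. So the total error is $O(\eta\Delta^{1/6}+k^7\rho_0\eps^{1/3}/\Delta)=O(\eps^{2+1/25})$.

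(b) Let $E\subset[x_-,x_+]$ be a fixed Borel set of diameter at most $\eps$. We show that w.o.p., for all $t$,
\begin{equation}\label{homog}
\int_E\Big(e^{i\omega(L^1_t(x)-L^2_t(x-c))}-e^{-2\omega^2D^{12}_t(x,c)}\Big)dx=O(\eps^{1+1/25}).
\end{equation}
Choose $x'\in E$, and put $\mathcal D_t=2\omega^2D^{12}_t(x',c)\le1/\eps$ and $\Pi_t=\int_Ee^{i\omega\mathcal M_t(x)}dx$. Let $\tau_j$ be the time at which $\mathcal D$ reaches the integer $j$. On $[\tau_j,\tau_{j+1}]$ the process
\[
\int_E\exp\Big(i\omega\mathcal M_t(x)+\frac{\omega^2}2\big(\langle\mathcal M(x)\rangle_t-\langle\mathcal M(x)\rangle_{\tau_j}\big)\Big)dx
\]
is a martingale. By \eqref{bracket}, the exponential is bounded, and the martingale equals $e^{\mathcal D_t-j}\Pi_t+O(\eps^{1+1/25})$. Its integrand with respect to $B$ is $O(\rho_0/\eps)$, and vanishes unless $|\beta_t-x'|\le2\eps$. So its bracket is $O(\rho_0^2/\eps)$, and by the exponential inequality it fluctuates w.o.p.\ by less than $\eps^{3/2-6\gamma}$. Therefore
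\[
\Pi_t=e^{-(\mathcal D_t-j)}\Pi_{\tau_j}+O(\eps^{1+1/25}),\qquad\tau_j\le t\le\tau_{j+1}.
\]
When this is iterated the errors are damped geometrically, so $\Pi_t=e^{-\mathcal D_t}|E|+O(\eps^{1+1/25})$. Now \eqref{homog} follows from \eqref{diffL} and \eqref{bracket}.

(c) In the double integral substitute $y=x-c$. Cut $J$ into dyadic intervals of length between $\eps/2$ and $\eps$, and apply \eqref{homog} to their traces $E$ on $\{x:(x,x-c)\in\mathcal N_J\}$. On such a set, all the factors $\chi_k(\cdot)$ in the statement equal $\chi_k(L^\beta_t(x'))+O(\eps^{1/4})$. By Fubini's theorem, w.o.p.\ the set of those $c$ for which \eqref{homog} fails has measure at most $\eps^{10}$. The total error is thus $O(\rho_0\rho_1\eps^{1/25})$.

It remains to extend the $c$--integral to $\R$. Unless $x$ is within $\rho_0$ of an end of $J$, all $|c|\le\rho_0$ are already included. The values $|c|>\rho_0$ contribute $O(\eps^{10})$, because $D^{12}_t(x,c)\ge(|c|-2\eta)m/2$ wherever $\chi_k(L^\beta_t(x))\ne0$.
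\epf

We write $D$ for $D^{12}$ when $(H^1,H^2)=(X,Y)$, and $D^*_t(x)=\min_cD_t(x,c)$. This quantity is nondecreasing in $t$, and it measures how much $\delta$ has varied over the visits of $\beta$ to $x$. When $L^\beta_t(x)>0$, put
\[
\pi^n_t(x)=1-\omega_n^2L^\beta_t(x)\int_\R e^{-2\omega_n^2D_t(x,c)}dc .
\]
\begin{lemma}\label{lepi}
$\pi^n_t(x)$ is nondecreasing in $t$, and
$1\ge\pi^n_t(x)\ge1-(1+2\omega_n^2D^*_t(x))e^{-2\omega_n^2D^*_t(x)}\ge0$.
\end{lemma}
\bpf
Write $L=L^\beta_t(x)$, $\omega=\omega_n$, and let $\mathcal I$ be the integral above. The lower bound follows from $D_t(x,c)\ge\max(D^*_t(x),L|c-\bar c|)$, where $\bar c$ is the mean of $\delta$ with respect to $dL^\beta(x)$. Since $|\partial_cD|\le L$, an integration by parts gives
\[
\mathcal I=2\omega^2\int(c-\delta_t)\,\partial_cD\;e^{-2\omega^2D}dc\le2\omega^2L\int|c-\delta_t|\,e^{-2\omega^2D}dc=-L\,\frac{d\mathcal I}{dL}.
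\]
So $L\mathcal I$ is nonincreasing in $t$.
\epf

\section{Separation of the two solutions}\label{s4}
Let $s_0=s_0(k)$ be the first time at which $L^\beta(0)$ exceeds $m_k$. We define
\[
I_k=[\ell_{k+1}-\ell_{k+2},\,\ell_{k+1}+\ell_{k+2}],\qquad
\mathcal S_k=\{D^*_{s_0(k)}(x)\ge\eps_k^2\ \text{ for all }x\in I_k\}.
\]
We shall prove that the perturbation $h$ makes $\mathcal S_N$ likely, and that $\mathcal S_k$ makes $\mathcal S_{k-1}$ likely.

Let $\mathcal B_k$ be the event that $\ell\le s_0\le m$, that $\max_xL^\beta_{s_0}(x)\le m_{k-1}/4$, and that
\[
|L^\beta_{s_0}-m|\quad\text{is}\quad\le\tfrac m4\text{ on }[0,2\ell],\qquad\le\tfrac w4\text{ on }[0,2\ell'],\qquad\ge2w\text{ on }[\ell-3\ell',\ell+3\ell'] .
\]
The law of $s_0/m^2$ is a fixed stable law of index $\frac12$. The profile $L^\beta_{s_0}$ is a squared Bessel process of dimension $0$ started from $m$, and its value at $\ell$ has a density bounded by $C/\sqrt{m\ell}$ near $m$. With Doob's inequalities this gives
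\[
\P(\mathcal B_k^c)\le C\Big(\sqrt m+\frac m{m_{k-1}}+\frac\ell m+\frac{m\ell'}{w^2}+\frac w{\sqrt{m\ell}}\Big)\le Ce^{-2k}.
\]

\begin{lemma}\label{lestart}
$\P(\mathcal S_N)\to1$ as $N\to\infty$.
\end{lemma}
\bpf
Take $k=N$. Let $T$ be the first time at which $\beta$ hits $\ell'$, and let $\rho=(\ell_{k+1}\ell_{k+2})^{1/2}$. With probability tending to $1$, we have $T+\rho^2\le\ell\le s_0\le\vartheta$, the bounds of Lemma \ref{lesmall} hold, and $\beta>\eta$ on $[T,T+\rho^2]$. On that interval $|\delta_t-\delta_T+\eta(t-T)|\lesssim\eps^2$, so
\[
\min_{x\in I_k}D^*_{s_0}(x)\ge\eta\,\min_{x\in I_k}\min_c\int_T^{T+\rho^2}|t-c|\,dL^\beta_t(x)-M^C\eps^2 .
\]
Since $|I_k|/\rho\to0$, scaling and the continuity of local time show that the double minimum, divided by $\rho^3$, converges in law to a strictly positive random variable. Finally $\eta\rho^3/(M^C\eps^2)\to\infty$.
\epf

We return to a general $k\le N$. Let $\zeta$ be the minimum of $s_0+m^{7.8}$ and the first time at which one of the bounds in Lemmas \ref{lereg}, \ref{leosc}, \ref{lesmall} or Proposition \ref{prcorr} fails. During $[s_0,\zeta]$, $L^\beta$ changes by at most $k^7m^{2.6}\le m^{1/20}w$. So on $\mathcal B_k$ we have $\zeta<\vartheta$, and for $s_0\le t\le\zeta$ and $H\in\{\beta,X,Y\}$,
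\begin{equation}\label{band}
|L^H_t-m|\quad\text{is}\quad\le\tfrac m2\text{ on }[0,2\ell],\qquad\le\tfrac w2\text{ on }[0,2\ell'],\qquad>w\text{ on }[\ell-3\ell',\ell+3\ell'] .
\end{equation}
For $1\le j\le k^5$, let $T_j$ be the first time after $s_{j-1}$ at which $\beta=\ell$, and let $s_j$ be the first zero of $\beta$ after $T_j$. We call $j$ {\em admissible} if $\mathcal B_k$ holds and $\P(T_j\ge\zeta\mid\F_{s_{j-1}})\le\eps^{20}$.

W.o.p.\ $\zeta=s_0+m^{7.8}$. The variable $(T_j-s_{j-1})/m^8$ has an exponential tail, and $\P(s_{k^5}-s_0>\frac12m^{7.8})\le Ck^{10}m^{0.1}$. By Markov's inequality,
\begin{equation}\label{adm}
\P(\text{all }j\le k^5\text{ are admissible, and }s_{k^5}<\zeta)\ge1-Ce^{-2k}.
\end{equation}

Until Proposition \ref{prstep}, we fix $j$ and work on the event that it is admissible. We write $s=s_{j-1}$, $T=T_j$ and $\bE[\,\cdot\,]=\E[\,\cdot\,\one_{\{T<\zeta\}}\mid\F_s]$. It\^o's formula will be applied on $[s,T\wedge\zeta]$, to processes of modulus $\lesssim1$ with bounded integrands. The terminal value on $\{T\ge\zeta\}$ then contributes $\lesssim\eps^{20}$, and we omit it.

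\begin{definition}
A process $\Gamma$ is determined below $x$ if, on $[s,\zeta]$, it is adapted, continuous, of finite variation and of modulus $\lesssim1$, and it is constant on every time interval on which $\beta>x$.
\end{definition}
If a continuous semimartingale $\Theta$ vanishes whenever $\beta\le x$, then $d(\Gamma\Theta)=\Gamma\,d\Theta$ for such a $\Gamma$.

\begin{lemma}\label{lelin}
Let $I\subset[x_-,x_+]$ be an interval with $|I|\ge\eps^{1/2}$, and let $\Gamma$ be determined below $\min I-\frac12\eps^{1/2}$. Then for $H\in\{X,Y\}$,
\[
\Big|\bE\Big[\Gamma_T\int_Ie^{i\xi L^H_T(y)}dy\Big]\Big|\lesssim\eps^{1+1/20}|I|^{1/2}.
\]
\end{lemma}
\bpf
Let $\varphi$ be smooth, equal to $0$ below $\min I-\frac14\eps^{1/2}$ and to $1$ above $\min I$, with $|\varphi'|^2+|\varphi''|\le C/\eps$. Put
\[
\Theta_t=\int_Ie^{i\xi L^H_t(y)}\Big[(H_t-y)^++\frac i{2\xi}\varphi(H_t)\Big]\frac{dy}{\ell-y},\qquad
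U_t=\int_{I\cap[0,H_t]}e^{i\xi L^H_t(y)}\frac{dy}{\ell-y}.
\]
The weight $1/(\ell-y)$ and its derivative are $\lesssim1$, so Lemma \ref{leosc} applies to such integrals after an integration by parts. We have $\Theta_s=0$ and $|\Theta_T-\int_Ie^{i\xi L^H_T}|\lesssim\eta|I|^{1/2}$.

In the It\^o--Tanaka formula for $\Theta$, the terms in $dL^H_t(y)$ cancel, because $\frac12+i\xi\cdot\frac i{2\xi}=0$. The drift terms containing $\varphi'$ or $\varphi''$ are $\lesssim\eps|I|^{1/2}$, and are present for a time at most $\eps^{1/2}$. Here we used $|dA^H_t|\le M\,dt$, which follows from \eqref{band}. Apart from a martingale, the only other term in $\Gamma\Theta$ is $\int\Gamma_tU_t\,dA^H_t$.

To bound it, cut time into intervals of length $\Delta=\eps^{9/5}$. During each of them $H$ stays in an interval of length $k^7\Delta^{1/3}=o(\eps^{1/2})$. So $U$ oscillates by $\lesssim\eps\Delta^{1/6}$, and either $U$ vanishes throughout or $\Gamma$ is constant. Freezing $\Gamma U$ on each time interval and using \eqref{sm1}, we get
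\[
\Big|\int\Gamma_tU_t\,dA^H_t\Big|\lesssim\Delta^{-1}\cdot\eps|I|^{1/2}\cdot\eps^2+\eps\Delta^{1/6}=\eps^{1.2}|I|^{1/2}+\eps^{1.3}.
\]
Since $|I|^{1/2}\ge\eps^{1/4}$, this proves the lemma.
\epf

We now introduce the rescaled density of $A^X-A^Y$, and the function which will turn out to be its variance per unit length:
\[
u_t(x)=\frac{f(L^X_t(x))-f(L^Y_t(x))}{2\eps^2},\qquad
\sigma_t(x)=\frac{\chi_k(L^\beta_t(x))^2}{2\eps^4L^\beta_t(x)}\sum_{0<|n|<M}\frac{|a_n|^2}{\omega_n^2}\,\pi^n_t(x).
\]
Note that $0\le\sigma_t\lesssim1$, and that $|\int_Iu_t|\lesssim|I|^{1/2}$ for $t\le\zeta$.

\begin{lemma}\label{lequad}
Let $J$ be a block, and let $\Gamma$ be determined below $\min J-\rho_1^2$. Then
\[
\Big|\bE\Big[\Gamma_T\int_Ju_T\Big]\Big|+\Big|\bE\Big[\Gamma_T\Big(\Big(\int_Ju_T\Big)^2-\int_J\sigma_T\Big)\Big]\Big|\lesssim\eps^\gamma\rho_1 .
\]
\end{lemma}
\bpf
By \eqref{band}, we may replace $f$ by $f_k$ on $J$, and we expand $f_k$ by means of \eqref{fourier}. The first term is then bounded by Lemma \ref{lelin}. The square $(\int_Ju_T)^2$ becomes a superposition, with total weight $\lesssim\eps^{-2}$, of the integrals over $J^2$ of
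\[
\Psi_t(x,y)=\exp\big(i\xi_1L^1_t(x)+i\xi_2L^2_t(y)\big),\qquad \xi_1=\omega_{n_1}+\lambda_1,\quad\xi_2=\omega_{n_2}+\lambda_2,
\]
taken at $t=T$.

The set $J^2\setminus\mathcal N_J$ is a disjoint union of squares $I\times I'$, where $I$ and $I'$ are nonadjacent dyadic intervals of a common length $\rho\ge\rho_0$ whose parents are adjacent. There are $O(\rho_1/\rho)$ squares for each $\rho$, and $O(k^4)$ values of $\rho$. In (a) and (b) we prove that for each of these squares
\begin{equation}\label{far}
\Big|\bE\Big[\Gamma_T\iint_{I\times I'}\Psi_T\Big]\Big|\lesssim\eps^{2+\gamma}\rho .
\end{equation}
By symmetry we may assume that $I$ lies below $I'$.

(a) If $\rho\ge\eps^{1/2}$, apply Lemma \ref{lelin} to $I'$ and to the process $\Gamma_t\,\eps^{-1}\rho^{-1/2}\int_Ie^{i\xi_1L^1_t}$.

(b) Let $\rho<\eps^{1/2}$. For $q=1,2$ we put
\[
\hat L^q_t(x)=L^\beta_t(x)+2\int_0^t\big(\one_{\{\beta_r>x\}}-\one_{\{H^q_r>x\}}\big)dB_r ,
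\]
and we define $\hat\Psi$ as $\Psi$, with $\hat L^q$ in place of $L^q$. By \eqref{tanaka} and Lemma \ref{lesmall}, $|\hat L^q-L^q|\le3\eta$. So the integrals of $e^{i\xi\hat L^q_t}$ and $e^{i\xi L^q_t}$ over a subinterval of $I$ or $I'$ differ by $O(\eta\rho/\eps)=O(\eps^{6/5}\rho^{1/2})$. Hence we may replace $\Psi$ by $\hat\Psi$ in \eqref{far}, and
\begin{equation}\label{hat}
\text{the integral of $e^{i\xi\hat L^q_t}$ over any subinterval of $I$ or $I'$ has modulus}\ \lesssim\eps\rho^{1/2}.
\end{equation}

Let $\varphi$ now be smooth, equal to $0$ below $\min J-\rho_1^2$ and to $1$ above $\min J-\frac12\rho_1^2$, with $|\varphi''|\le C\rho_1^{-4}$. For $x<y$ in $J$ define
\begin{align*}
\kappa&=\frac{-1}{2i(\xi_1+\xi_2)+4\xi_1\xi_2(y-x)},\qquad K_0(b)=\kappa\big(1-2i\xi_1(b\wedge y-x)^+\big),\\
K(b)&=(b-y)^++\varphi(b)K_0(b).
\end{align*}
With this $\kappa$, the jumps of $K'$ at $x$ and at $y$ are $-2i\xi_1K(x)$ and $-2i\xi_2K(y)$. So the terms in $dL^\beta(x)$ and $dL^\beta(y)$ cancel in the It\^o--Tanaka formula for $\hat\Psi_tK(\beta_t)$. Put
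\[
\varsigma_t=2\xi_1\big(\one_{\{\beta_t>x\}}-\one_{\{H^1_t>x\}}\big)+2\xi_2\big(\one_{\{\beta_t>y\}}-\one_{\{H^2_t>y\}}\big).
\]
Since $K(\beta_s)=0$ and $K(\beta_T)=\ell-y+K_0(\ell)$, we obtain
\begin{multline}\label{ito2}
(\ell-y)\,\bE[\Gamma_T\hat\Psi_T]=-K_0(\ell)\,\bE[\Gamma_T\hat\Psi_T]\\
+\E\Big[\int_s^{T\wedge\zeta}\Gamma_t\hat\Psi_t\Big(\frac\kappa2\varphi''(\beta_t)+i\varsigma_tK'(\beta_t)-\frac12\varsigma_t^2K(\beta_t)\Big)dt\;\Big|\;\F_s\Big].
\end{multline}
We divide by $\ell-y$ and integrate over $I\times I'$, where $\rho\le y-x\le4\rho$. There $|\kappa|\lesssim\eps^2/\rho$ and $|K_0(\ell)|\lesssim\eps+\eps^2/\rho$. Both bounds are $\lesssim\eps^{5\gamma}$, and each derivative in $x$ or $y$ costs a factor $\lesssim1/\rho$. Integrate by parts in both variables and use \eqref{hat}. The term with $K_0(\ell)$ is then $\lesssim\eps^{2+5\gamma}\rho$. The term with $\varphi''$, which is present for a time at most $\rho_1^2$, is $\lesssim\rho_1^{-2}\eps^{2+5\gamma}\rho\lesssim\eps^{2+3\gamma}\rho$.

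Next, $\varsigma_t=0$ unless one of $x,y$ is within $\eta$ of $\beta_t$. As $\rho\ge\rho_0>2\eta$, this cannot be the case for both. Fix the variable which is close to $\beta_t$. Then $\varsigma_t=O(1/\eps)$ does not depend on the other variable. As functions of the latter, $K(\beta_t)$ has modulus and total variation $\lesssim\eps+\eps^2/\rho$, and $K'(\beta_t)$ has modulus and total variation $\lesssim1+\eps/\rho$. We use \eqref{hat} in that variable and the trivial bound in the first one. Since $\beta$ spends a time $O(\rho)$ within $\eta$ of $I\cup I'$, the terms with $\varsigma$ are
\[
\lesssim\eta\Big(\frac1\eps+\frac1\rho\Big)\eps\rho^{1/2}\cdot\rho=\eps^{2-\gamma}\big(\rho^{1/2}+\eps\rho^{-1/2}\big)\rho\lesssim\eps^{2+3\gamma/2}\rho .
\]
This proves \eqref{far}.

(c) It remains to integrate over $\mathcal N_J$. Suppose first that $n_1+n_2\ne0$. Then $|\xi_1+\xi_2|\ge(2M\eps)^{-1}$, so $|\kappa|+|K_0|\lesssim\eps$. For fixed $(x,y)\in\mathcal N_J$, say with $x<y$, we have $\varsigma_t\ne0$ for a time at most $4\eta$, and at those times $|K(\beta_t)|\lesssim\eps$ and $|K'(\beta_t)|\lesssim1$. So \eqref{ito2} gives $|\bE[\Gamma_T\Psi_T(x,y)]|\lesssim\eps^{1-2\gamma}$. As $\mathcal N_J$ has area at most $3\rho_0\rho_1$, these terms are negligible.

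In the terms with $n_1+n_2=0$ we integrate out $\lambda_1$ and $\lambda_2$, which restores the factors $\chi_k$, and we apply Proposition \ref{prcorr}. For the pairs $(X,X)$ and $(Y,Y)$ the $c$--integral equals $1/(\omega_n^2L^\beta_T(x))$. For $(X,Y)$ and $(Y,X)$, which carry a minus sign, it equals $(1-\pi^n_T(x))/(\omega_n^2L^\beta_T(x))$. Each term has the coefficient $|a_n|^2/(4\eps^4)$. So their sum is $\int_J\sigma_T$, up to an error $\lesssim\eps^\gamma\rho_1$.
\epf

Let us put
\[
R_t(x)=\eps^{-2}\delta_t-\int_x^\infty u_t(y)dy,\qquad Q_t(x)=\int_{x_-}^{x\vee x_-}\sigma_t(y)dy .
\]
The next statement says that $x\mapsto R_T(x)$ behaves like a martingale with bracket $Q_T$.

\begin{proposition}\label{prito}
Let $\Phi(z,q)$ be an $\F_s$--measurable function on $\R\times\R_+$, bounded by $C$ together with its derivatives up to order three, and such that $\Phi_q+\frac12\Phi_{zz}\le0$. Then
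\[
\bE\big[\Phi(R_T(x_+),Q_T(x_+))\big]\le\bE\big[\Phi(R_T(x_-),0)\big]+\eps^{\gamma/3}.
\]
\end{proposition}
\bpf
By the equations for $X$ and $Y$,
\[
R_t(x)=\eps^{-2}\Big(\frac12L^X_t(0)-\frac12L^Y_t(0)-h_t\Big)+\int_0^xu_t(y)dy ,
\]
and $h$ is constant after time $\ell_N\le s_0$. Hence the first and second derivatives of $\Phi$, evaluated at $(R_t(x),Q_t(x))$, are determined below $x+\eta$.

By Taylor's formula, the increment of $\Phi(R_T(\cdot),Q_T(\cdot))$ over a block $J$ is
\[
\Phi_z\int_Ju_T+\frac12\Phi_{zz}\Big(\Big(\int_Ju_T\Big)^2-\int_J\sigma_T\Big)+\Big(\Phi_q+\frac12\Phi_{zz}\Big)\int_J\sigma_T
\]
up to an error $\lesssim\rho_1^{3/2}$, the derivatives being evaluated at the level $\min J$. Evaluating them at the level $\min J-2\rho_1^2$ instead makes another error $\lesssim\rho_1^{3/2}$. Lemma \ref{lequad} then applies to the first two terms, and the third one is nonpositive. There are at most $1/\rho_1$ blocks, so the total error is $\lesssim\eps^{\gamma/2}$.
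\epf

We can now pass from one scale to the next.
\begin{proposition}\label{prstep}
$\P(\mathcal S_k\setminus\mathcal S_{k-1})\le Ce^{-2k}$, uniformly in $N\ge k$.
\end{proposition}
\bpf
(a) Write $Q_t=Q_t(x_+)$ and $v_*=G^2\ell_{k+2}\ge1$. We claim that on $\mathcal S_k\cap\mathcal B_k$,
\begin{equation}\label{Q}
v_*\le Q_t\lesssim1\quad\text{and}\quad Q_t\ge\tfrac12Q_{t'}\qquad\text{for }s_0\le t'\le t\le\zeta .
\end{equation}
Let $x\in I_k$. By \eqref{band}, $\chi_k(L^\beta_t(x))\ge\chi(\frac12)$. For $M/4\le n\le M/2$, Lemma \ref{lepi} gives $\pi^n_t(x)\ge1/C$, and $|a_n|^2/\omega_n^2\ge G^2\eps^4/M$. So $\sigma_t(x)\ge G^2/(Cm)\ge G^2$, whence $Q_t\ge v_*$.

For the last inequality in \eqref{Q}, recall that $L^\beta/w$ changes by at most $m^{1/20}$, and note that $|(\log\chi)'|\le Ck^8$ on $\{\chi\ge\eps^2\}$. With Lemma \ref{lepi}, this gives $\sigma_t(x)\ge\frac34\sigma_{t'}(x)$ wherever $\chi_k(L^\beta_{t'}(x))\ge\eps$. The other levels contribute $\lesssim\eps^2$ to $Q_{t'}\ge1$.

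(b) Let $c$ be $\F_s$--measurable, with $s=s_{j-1}$ and $T=T_j$ as before. We show that if $\mathcal S_k$ holds and $j$ is admissible, then
\begin{equation}\label{alt}
\P\Big(T<\zeta,\ \text{and}\ \ |\delta_T-c|>\tfrac12\eps^2\sqrt{v_*}\ \text{ or }\ Q_T>8Q_s\ \Big|\ \F_s\Big)\ge p_0 ,
\end{equation}
where $p_0>0$ is an absolute constant. Choose smooth functions $\psi_1,\psi_2$ on $\R_+$, both eventually constant, such that $\psi_1(q)=e^{q/2}$ on $[0,9]$, $\psi_1$ has compact support, $\psi_2=0$ on $[0,8]$, and $\psi_2'\le-|\psi_1'-\frac12\psi_1|$. With $v=Q_s$ and $z_0=\eps^{-2}c-\int_{x_+}^\infty u_s$, Proposition \ref{prito} applies to
\[
\Phi(z,q)=\psi_1(q/v)\cos\big((z-z_0)/\sqrt v\big)+\psi_2(q/v),
\]
and $\Phi(\cdot,0)\le1$.

By \eqref{band}, $u_s$ and $u_T$ vanish on $[x_+,\ell+3\ell']$, and higher levels are not visited during $[s,T]$. Therefore $R_T(x_+)-z_0=\eps^{-2}(\delta_T-c)$ on $\{T<\zeta\}$. Let $p$ be the conditional probability of the event that $T<\zeta$, $|\delta_T-c|\le\frac12\eps^2\sqrt{v_*}$ and $Q_T\le8v$. On this event $Q_T\ge v/2$, so that $\Phi(R_T(x_+),Q_T)\ge e^{1/4}\cos\frac12>1.1$. Hence $1.1\,p-C(1-p)\le1+\eps^{\gamma/3}$. So $p$ is bounded away from $1$, and \eqref{alt} follows.

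(c) Call $j$ {\em long} if, between $T_j$ and the next exit of $\beta$ from $[\ell-2\ell',\ell+2\ell']$, $L^\beta$ increases by at least $\ell'$ at every point of $I_{k-1}=[\ell-\ell',\ell+\ell']$. This event is independent of $\F_{T_j}$, and by scaling its probability is an absolute constant $p_1>0$. On $\mathcal B_k\cap\{s_j<\zeta\}$, the drifts of $X$ and $Y$ vanish during that time interval, by \eqref{band}, so that $\delta$ stays equal to $\delta_{T_j}$.

Let $c_j=\delta_{T_{j'}}$, where $j'$ is the last long index before $j$, and $c_j=0$ if there is none. Call $j$ {\em successful} if it is long and the event in \eqref{alt} occurs with $c=c_j$. On $\mathcal S_k$, an admissible index is successful with conditional probability at least $p_0p_1$. By \eqref{adm} and Azuma's inequality, outside an event of probability $Ce^{-2k}$, $\mathcal S_k$ implies that $\mathcal B_k$ holds, that $s_{k^5}<\zeta$, and that at least $k^4+2$ indices are successful.

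If $Q_{T_j}>8Q_{s_{j-1}}$, then by \eqref{Q}, $Q_t\ge4Q_{s_{j-1}}$ for $T_j\le t\le\zeta$. As $1\le Q\le M^C$, this happens for at most $k^4$ indices. So at least two long indices satisfy $|\delta_{T_j}-c_j|>\frac12\eps^2\sqrt{v_*}$. The later one provides long indices $j'<j$ with $|\delta_{T_j}-\delta_{T_{j'}}|>\frac12\eps^2\sqrt{v_*}$. Consequently, for all $x\in I_{k-1}$ and all $c$,
\[
D_\zeta(x,c)\ge\ell'\big(|\delta_{T_j}-c|+|\delta_{T_{j'}}-c|\big)\ge\tfrac12\,\ell_{k+1}\,\ell_{k+2}^{1/2}\,G_k\,\eps_k^2\ge e^{8k^3}\eps_k^2\ge\eps_{k-1}^2 .
\]
Since $\zeta<\vartheta\le s_0(k-1)$, the event $\mathcal S_{k-1}$ occurs.
\epf

Letting the perturbation $h$ vanish, we obtain our main result.
\begin{theorem}\label{main}
For every $\theta>0$ there is an absolutely continuous function $f$ satisfying \eqref{f1}--\eqref{f3} with the following properties.

(i) Equation \eqref{eqH} has a solution for which the Ray--Knight identity \eqref{RK} holds.

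(ii) For every solution $(H,B)$ of \eqref{eqH} on $[0,1]$ and every $t\in(0,1]$, the conditional law of $(H_s)_{s\le t}$ given $B$ a.s.\ has no atoms.

\noindent In particular, \eqref{eqH} has no strong solution, and pathwise uniqueness fails.
\end{theorem}
\bpf
Take $f$ as in \eqref{deff}. In view of Lemma \ref{lef} and Proposition \ref{exist}, only (ii) remains to be proved. Let $\mathcal C_k$ be the closed set of pairs of paths whose uniform distance on $[0,m_k]$ is at least $\eps_k^2$. On $\mathcal S_k\cap\mathcal B_k$ we have, for $x\in I_k$,
\[
\eps_k^2\le D_{s_0}(x,0)\le\sup_{[0,m_k]}|\delta| ,
\]
so that $(X,Y)\in\mathcal C_k$. Summing the bounds of Proposition \ref{prstep} from $k+1$ to $N$, and using Lemma \ref{lestart}, we find
\[
\liminf_{N\to\infty}\E\big[(\mathsf P_B\otimes\mathsf P_{B+h})(\mathcal C_k)\big]\ge1-Ce^{-2k}.
\]
As $N\to\infty$, $h\to0$ in the Cameron--Martin space. Hence $\phi(B+h)\to\phi(B)$ in $L^1$ for every bounded measurable $\phi$. It follows that the laws $\E[\mathsf P_B\otimes\mathsf P_{B+h}]$ converge weakly to $\E[\mathsf P_B\otimes\mathsf P_B]$. Since $\mathcal C_k$ is closed,
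\[
\E\big[(\mathsf P_B\otimes\mathsf P_B)(\mathcal C_k)\big]\ge1-Ce^{-2k}.
\]
Now let $k\to\infty$. Two copies of $H$ which are conditionally independent given $B$ a.s.\ differ on $[0,t]$, for every $t>0$. This is (ii). The two copies are solutions driven by the same Brownian motion in a common filtration, so pathwise uniqueness fails.
\epf

The same happens when the drift in \eqref{eqH} never points upwards.
\begin{corollary}\label{cor}
With $f$ as in Theorem \ref{main}, the function $\tilde f(z)=f(z)-\theta z$ is nonincreasing. Equation \eqref{eqZ} for $\tilde f$ has a pathwise unique strong solution. Equation \eqref{eqH} for $\tilde f$ has solutions on $[0,1]$, and all of them have property (ii).
\end{corollary}
\bpf
The assertion about \eqref{eqZ} is Theorem 2.1 of \cite{DL}, which allows a continuous nonincreasing drift. A pair $(H,B)$ solves \eqref{eqH} for $\tilde f$ on $[0,1]$ if and only if $(H_t,B_t-\theta t/2)$ solves it for $f$ under the measure $e^{\theta B_1/2-\theta^2/8}\,\P$. This density is a function of $B$, so it does not change the conditional law of $H$ given $B$.
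\epf

\end{document}
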